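\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\IMG}{IMG}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Minimal $L$-presentations and iterated monodromy]{Minimal $L$-Presentations, Schur Multipliers\\ and Iterated Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an $L$-presentation with independent relators, and compute the Schur multiplier, for the iterated monodromy group of every post-critically finite quadratic polynomial other than $z^2$ and $z^2-2$. We do the same for every polynomial $z^d+\lambda$, $\lambda\ne0$, whose critical point is periodic. The number of iterated relators is the least possible for the substitution. We also find the least number of relators of the associated finitely presented amenable groups.
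\end{abstract}

\maketitle

\section*{Introduction}

Many groups acting on rooted trees are not finitely presented, and yet their defining relations can be listed by repeatedly applying one substitution to finitely many words. Lysenok~\cite{Lys} found the first description of this kind, for the Grigorchuk group, and such descriptions are now called $L$-presentations~\cite{Bar}. They were used in~\cite{Gr98} to construct a finitely presented amenable group that is not elementary amenable.

Once an $L$-presentation is known, one may ask whether any part of it is superfluous. Grigorchuk~\cite{Gr99} proved that Lysenok's relators are independent by computing the Schur multiplier. The multiplier of the twisted twin of that group was found in~\cite{BS}, the general shape of the multiplier of a contracting regular branch group is discussed in~\cite{Bar}, and Hartung~\cite{Har} computed quotients of the multiplier for further examples, among them the Basilica group $\IMG(z^2-1)$.

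Our starting point is the group $\G=\IMG(z^2+\ii)$. Grigorchuk, Savchuk and \v Suni\'c~\cite{GSS} gave it an $L$-presentation with seven iterated relators and the substitution $\phi\colon a\mapsto b\mapsto c\mapsto aba$, and embedded it into an amenable group with $4$ generators and $10$ relators (see also~\cite{GS}). We show that
\begin{multline}\label{eq_G}
\G\cong\bigl\langle a,b,c\bigm| a^2,\ b^2,\ c^2,\ \phi^m\bigl((ac)^4\bigr),\ \phi^m([c,ab]^2),\\
\phi^m([c,bab]^2),\ \phi^m([c,ababab]^2),\ m\ge0\bigr\rangle,
\end{multline}
that none of these relators can be removed, and that no choice of three iterated relators would suffice for $\phi$. The amenable overgroup has a presentation with $2$ generators and $6$ relators, and none with fewer relators.

The main body of the article solves the same problem for the whole quadratic family, for which $L$-presentations were constructed by Bartholdi and Nekrashevych~\cite{BN}. Suppose that the post-critical set has $N$ finite points, and exclude $z^2$ and $z^2-2$, whose groups are virtually cyclic. The optimal number of iterated relators turns out to be $\binom N2$ if the critical point is periodic. Otherwise it is $\binom{N-1}2+\varepsilon$, where $\varepsilon\in\{1,2,3,5\}$ depends only on the preperiod and the period (Theorems~\ref{thm_pres} and~\ref{thm_min}). The periodic case is treated in every degree, and so includes the $p$-Basilica groups of~\cite{DFNT}. For the Basilica group itself we recover a presentation with one iterated relator, as in~\cite{BV}.

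Our substitutions are those of~\cite{GSS,BN}, or variants of them, and the passage through the kernels of the iterated wreath recursion follows these papers. Proving independence through the multiplier is the idea of~\cite{Gr99}, and our computation of the multiplier is a twisted form of Blackburn's formula for wreath products~\cite{Bla}. The main work is to show that the relators which are redundant in homology are also redundant in the group. We do not treat preperiodic critical points in degree $d\ge3$, and we do not know whether an entirely different substitution could need fewer iterated relators.

\section{Iterated monodromy groups}

Let $X=\{0,\dots,d-1\}$ and let $\sigma$ be the permutation $x\mapsto x+1 \pmod d$. Automorphisms of the tree $X^*$ are written as $g=(g|_0,\dots,g|_{d-1})\sigma_g$ and are multiplied from left to right. By $\gen g_x$ we mean the automorphism that fixes $X$, has section $g$ at $x$ and has trivial sections at the other letters. We put $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$.

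We consider two families of groups $G=\gen{g_1,\dots,g_N}$. In both of them
\[
N=k+n,\qquad I=\{1,\dots,N\}\setminus\{k,N\},
\]
and a letter $x_i\in X$ is given for each $i\in I$. In the \emph{periodic case} $d\ge2$, $k=0$, $n\ge2$ and
\begin{equation}\label{eq_per}
g_1=(1,\dots,1,g_n)\sigma,\qquad g_{i+1}=\gen{g_i}_{x_i}\quad(i\in I).
\end{equation}
In the \emph{preperiodic case} $d=2$, $k,n\ge1$, $N\ge3$, the word $x_{k+1}\dots x_{N-1}1$ is not a proper power, and
\begin{equation}\label{eq_pre}
g_1=\sigma,\qquad g_{k+1}=(g_k,g_N),\qquad g_{i+1}=\gen{g_i}_{x_i}\quad(i\in I).
\end{equation}

By~\cite[\S5]{BN}, the iterated monodromy group of a post-critically finite polynomial $z^2+\lambda$, $\lambda\ne0,-2$, is one of these groups, $k$ and $n$ being the preperiod and the period of $\lambda$. If $0$ has period $n\ge2$ under $z^d+\lambda$, the iterated monodromy group is generated by a kneading automaton with one active state~\cite[Chapter~6]{Nek}, that is, by~\eqref{eq_per}. From now on only the recursions are used. The group $\G$ is the case $(k,n)=(1,2)$, with $(g_1,g_2,g_3)=(a,b,c)$.

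Let $F$ be the free group on $g_1,\dots,g_N$. Put $\Gamma=F$ in the periodic case and $\Gamma=\gen{g_1,\dots,g_N\mid g_1^2,\dots,g_N^2}$ in the preperiodic case. The recursions define a homomorphism $\Psi\colon\Gamma\to\Gamma\wr\Sym(d)$. Let $\Omega_m$ be the kernel of its $m$th iterate, and let $\Omega$ be the kernel of $\Gamma\to G$. The next fact is standard (compare~\cite{GSS,BN}).

\begin{lemma}\label{lem_union}
$\Omega=\bigcup_m\Omega_m$.
\end{lemma}

\begin{proof}
Clearly $\Omega_m\le\Omega$. Suppose that $g$ is a shortest word in $\Omega\setminus\bigcup_m\Omega_m$. Some first level section of $g$ lies in this set again. Sections are computed letter by letter, and each letter contributes at most one letter to a given section. Hence there is an infinite ray along which the sections of $g$ lie in $\Omega$ and no letter of $g$ ever disappears.

In the preperiodic case these sections involve only $g_{k+1},\dots,g_N$, which fix $X$. So all letters of $g$ are read along the same ray. Each of $g_{k+1},\dots,g_N$ survives along exactly one ray, and these rays are distinct because $x_{k+1}\dots x_{N-1}1$ is not a proper power. Thus $g$ is a single generator, which is nontrivial in $G$.

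In the periodic case fix an index $j$ and pass to a section in which the letters $g_j^{\pm1}$ have become $g_1^{\pm1}$. At the next step $g_1$ survives only when it moves $d-1$ to $0$, and $g_1^{-1}$ only when it moves $0$ to $d-1$. Any other generator fixes $X$ and survives at one point only. Therefore the occurrences of $g_j^{\pm1}$ in $g$ alternate in sign, their number is even, and an even number of them lies between any two occurrences of another generator. Two closest occurrences of the same generator must then be adjacent and of opposite signs, a contradiction.
\end{proof}

\section{Substitutions}

Put $a=g_1$ and $A=\gen{g_i:i\in I}$. For $i\in I$ define
\[
\phi(g_i)=f_i=g_{i+1}^{a^{-x_i}},\qquad\text{so that}\quad\Psi(f_i)=\gen{g_i}_0 .
\]
In the periodic case put $t=g_n$ and $\phi(t)=a^d$. Let $D$ be the infinite cyclic group on $t$, and let $\tau$ be its identity automorphism.

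In the preperiodic case put $q=g_{k+1}$, $u=g_k$ and $v=g_N^w$, where $w\in A$ is
\[
w=\begin{cases}
1,&k=1,\\
a^{x_1},&(k,n)=(2,1),\\
a^{x_{k-1}+x_{N-1}+1},&k\ge2,\ n\ge2,\\
f_1^{\,x_{k-2}+x_{k-1}+1}a^{x_{k-1}},&k\ge3,\ n=1,
\end{cases}
\]
and define
\[
\phi(g_N)=q^a,\qquad\phi(u)=q^{\phi(w)^a}.
\]
Let $D=\gen{u,v\mid u^2,v^2,(uv)^\ell}$, where $\ell=4$ if $k=1$ or $N=3$, and $\ell=2$ otherwise. Let $\tau$ be the automorphism of $D$ exchanging $u$ and $v$.

In both cases $\phi$ is an endomorphism of $F$ and of $\Gamma$. Let $\theta$ be the endomorphism of $\Gamma$ that kills $A$ and fixes $t$, respectively exchanges $u$ and $v$. A check on generators shows that, in $\Gamma$,
\begin{equation}\label{eq_lift}
\Psi(\phi(g))=(g,\theta(g),\dots,\theta(g)),\qquad \phi(\delta)^a=\phi(\theta(\delta)),
\end{equation}
for all $g\in\Gamma$ and all $\delta$ in $\gen t$, respectively $\gen{u,v}$.

Our relators will be the words
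\[
R_j(x,y)=[\phi(x),\phi(y)^{a^j}],\qquad 0<j<d,
\]
where $x$ and $y$ are conjugates of generators $g_\alpha,g_\beta$ with $\alpha,\beta\in I$. If $d=2$ we omit the subscript $j$. Put $i^+=i+1$ for $i<N$ and $N^+=k+1$. Then $\phi(g_i)$ is conjugate to a power of $g_{i^+}$. So $\phi^m(R_j(x,y))$ is a commutator of conjugates of powers of two generators, whose indices are obtained from $\alpha,\beta$ by applying $i\mapsto i^+$ exactly $m+1$ times. We call this unordered pair of indices the \emph{type} of the relator. In the preperiodic case no type contains $1$, and if $N=3$ the two entries of a type are equal.

Given a set $\RR$ of words $R_j(x,y)$, let $G^*$ be the quotient of $\Gamma$ by all $\phi^m(r)$, $r\in\RR$, $m\ge0$. Then $\phi$ induces an endomorphism of $G^*$. Let $B$ be the normal closure of $A$ in $G^*$. For $x,y\in B$ write $x\perp_jy$ if $[\phi(x),\phi(y)^{a^j}]=1$ in $G^*$, and use the same notation for subsets.

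\begin{prop}\label{prop_crit}
Suppose that $B\perp_jB$ for $0<j<d$ and, in the preperiodic case, that $(uv)^\ell=1$ in $G^*$. Then $G^*=G$, the endomorphism $\phi$ of $G$ is injective, and
\[
G=B\rtimes D=(B_0\times\dots\times B_{d-1})\rtimes E,
\]
where $B_j=\phi(B)^{a^j}$ and $E=\gen{\phi(D),a}$ contains $\phi(D)$ with index $d$.
\end{prop}

\begin{proof}
The projection $\pi\colon\Gamma\to D$ that kills $A$ also kills all relators. This is clear if $D$ is abelian. If $\ell=4$, the type $\{k,N\}$ does not occur, and conjugate involutions of $D$ commute. Hence $G^*=B\rtimes D$, and $\theta$ induces $\tau\pi$ on $G^*$. By~\eqref{eq_lift}, $\Psi$ kills $\RR$ and sends $\phi^{m+1}(r)$ to a tuple of elements that are trivial in $G^*$. So $\Psi$ descends to $G^*\to G^*\wr\Sym(d)$. In particular the relators act trivially on $X^*$.

The group $G^*$ is generated by $\phi(G^*)$ and $a$. The element $a$ normalizes $\phi(D)$, and $a^d\in\phi(D)$. The subgroups $B_j$ commute pairwise and are permuted by $E$. So every element of $G^*$ has the form
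\[
\phi(y_0)\phi(y_1)^a\dotsm\phi(y_{d-1})^{a^{d-1}}\phi(\delta)a^j,\qquad y_i\in B,\ \delta\in D,\ 0\le j<d.
\]
Its image under $\Psi$ is $(y_0\delta,y_1\tau(\delta),\dots,y_{d-1}\tau(\delta))\Psi(a)^j$, which determines $j$, $\delta$ and all $y_i$. This gives the second decomposition, and shows that $\Psi$ is injective on $G^*$. Hence every $\Omega_m$ has trivial image in $G^*$, and $G^*=G$ by Lemma~\ref{lem_union}. The injectivity of $\phi$ follows from~\eqref{eq_lift}.
\end{proof}

For fixed $x$ the set of $y$ with $x\perp_jy$ is a subgroup, and likewise on the other side. Conjugating by $\phi(\delta)$ and by $a^{d-j}$ gives the following rules, which we use constantly:
\begin{align*}
x\perp_jy\ &\Longrightarrow\ x^t\perp_jy^t\ \text{ and }\ y^t\perp_{d-j}x&&\text{(periodic case)},\\
x\perp y\ &\Longrightarrow\ x^\delta\perp y^{\theta(\delta)}\ \text{ and }\ y\perp x&&\text{(preperiodic case, $\delta\in\gen{u,v}$)}.
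\end{align*}

\section{$L$-presentations}

We now specify the set $\RR$. In the periodic case it consists of
\begin{itemize}
\item $R_j(a,a^t)$ and $R_j(g_\alpha,g_\beta)$ for $\alpha,\beta\in I$ and $0<j<d/2$;
\item $R_{d/2}(g_\alpha,g_\beta)$ for $\alpha\le\beta$ in $I$, if $d$ is even.
\end{itemize}
In the preperiodic case it consists of the \emph{basic} relators $R(g_\alpha,g_\beta)$, $\alpha\le\beta$ in $I$, and of those in Table~\ref{tab}. In the first row $g$ is the only generator with index in $I$. In the second row $\hat q=q^{aq^e}$, where $e=x_{N-2}+x_{N-1}+1$.

\begin{table}[ht]
\begin{tabular}{llc}
$(k,n)$& further relators&$\varepsilon$\\ \hline
$(1,2)$, $(2,1)$&$R(g,g^u),\ R(g,g^{uv}),\ R(g,g^{uvu})$&3\\
$k=1$, $n\ge3$&$R(\hat q,\hat q),\ R(\hat q,\hat q^{uvuv})$, in place of $R(q,q)$&1\\
$(2,2)$&$R(a,a^u),\ R(a,a^{uv}),\ R(a,q^u),\ R(a,q^v),\ R(q,q^u)$&5\\
$k=2$, $n\ge3$&$R(a,a^u),\ R(a,a^{uv}),\ R(a,q^u)$&3\\
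$(3,1)$&$R(a,a^u),\ R(a,a^{uv}),\ R(a,g_2^v)$&3\\
$(3,2)$&$R(a,a^u),\ R(a,a^{uv})$&2\\
$k\ge4$, $n=1$&$R(a,a^u),\ R(a,g_2^v)$&2\\
all others&$R(a,a^u)$&1\\ \hline
\end{tabular}
\medskip
\caption{The preperiodic case}\label{tab}
\end{table}

The number of elements of $\RR$ is
\[
\rho=\begin{cases}
\frac{d-1}2\bigl((n-1)^2+1\bigr)&\text{in the periodic case, $d$ odd},\\[2pt]
\frac{d-2}2\bigl((n-1)^2+1\bigr)+\binom n2&\text{in the periodic case, $d$ even},\\[2pt]
\binom{N-1}2+\varepsilon&\text{in the preperiodic case}.
\end{cases}
\]

\begin{theorem}\label{thm_pres}
The group $G$ has the $L$-presentation
\begin{equation}\label{eq_pres}
G\cong\gen{g_1,\dots,g_N\mid \mathcal Q,\ \phi^m(r),\ r\in\RR,\ m\ge0},
\end{equation}
where $\mathcal Q$ is empty in the periodic case and $\mathcal Q=\{g_1^2,\dots,g_N^2\}$ in the preperiodic case.
\end{theorem}

We verify the hypotheses of Proposition~\ref{prop_crit} in four lemmas, which together cover all cases. All computations in this section take place in $G^*$.

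\begin{lemma}\label{lem_per}
The hypotheses hold in the periodic case.
\end{lemma}

\begin{proof}
The relator $R_1(g_{n-1},g_{n-1})$ says that $t$ commutes with $t^a$, hence with $t^{-1}t^a=(a^t)^{-1}a$. So $S=\gen{a,a^t}$ is normalized by $t$. For $2\le i\le n-1$ the relator $R_1(g_{i-1},g_{n-1})$ says that $g_i$ commutes with a conjugate of $t$ by a power of $a$. This conjugate lies in $tS$. Hence $S_i=\gen{g_i,S}$ is normalized by $t$ for every $i\in I$, and these subgroups generate $B$.

Fix $j\le d/2$ and write $\perp$ for $\perp_j$. If $j<d/2$, then $a\perp S$ by the choice of $\RR$. If $j=d/2$, then $a\perp a$ gives $a^t\perp a$, so $S\perp a$. Either way conjugation by $t$ gives $S\perp S$. Now $a\perp g_\beta$ gives $a\perp S_\beta$, and so $S\perp S_\beta$. We also have $S_\alpha\perp S$, by the same argument if $j<d/2$ and by symmetry if $j=d/2$. Thus $g_\alpha\perp g_\beta$ implies $S_\alpha\perp S_\beta$. The symmetry rule supplies the remaining pairs $\alpha,\beta$ and the values $j>d/2$.
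\end{proof}

In the preperiodic case we use two elementary facts. First, if $\delta$ is an involution, then $\delta^y=\delta(y^\delta)^{-1}y$, and so
\begin{equation}\label{eq_abs}
[g,\delta^y]=1\ \Longrightarrow\ g^\delta\in\gen{g,y,y^\delta}.
\end{equation}
Second, if $\delta$ and $\delta'$ are commuting involutions, then
\begin{equation}\label{eq_sq}
[\delta,\delta'^{\,W}]=(W^{-1})^\delta\, W^{\delta\delta'}(W^{-1})^{\delta'}\,W.
\end{equation}
If this commutator is trivial, each of $W,W^\delta,W^{\delta'},W^{\delta\delta'}$ lies in the group generated by the other three. Note also that for $i,j\notin\{1,k+1\}$ the basic relator $R(g_{i-1},g_{j-1})$ says that
\begin{equation}\label{eq_basic}
[g_i,g_j^{a^e}]=1,\qquad e=x_{i-1}+x_{j-1}+1.
\end{equation}

\begin{lemma}\label{lem_klein}
The hypotheses hold if $k\ge2$ and $N\ge4$.
\end{lemma}

\begin{proof}
Here $a\in A$, and the basic relators give $A\perp A$. If $x\in A$ commutes with $u$, then $\phi(x)$ commutes with $\phi(u)$ and with $\phi(w)^a$. Hence
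\begin{equation}\label{eq_up}
x\in A,\ [x,u]=1\ \Longrightarrow\ [\phi(x),q]=1.
\end{equation}
Applying this to~\eqref{eq_basic} with $j=k$, we get for $i\in I\setminus\{1,k+1\}$
\begin{equation}\label{eq_q}
[g_{i+1},q^y]=1,\qquad y=f_1^{\,x_{i-1}+x_{k-1}+1}a^{x_i}\in\gen{a,g_2}.
\end{equation}
By the choice of $w$ we have $[u,v]=1$. This is~\eqref{eq_basic} if $n\ge2$, and~\eqref{eq_q} with $i=k-1$ if $n=1$. Put $\alpha=x_{k-1}$. Then $f_{k-1}=u^{a^\alpha}$ and, if $n\ge2$, $f_{N-1}=v^{a^{\alpha+1}}$.

\emph{Step 1: generators of $B$.} Let $L=\gen{a^\delta:\delta\in D}$ and $H=\gen{A,L}$. We claim that
\begin{itemize}
\item $B=H$ if $k\ge3$ and $n\ge2$;
\item $B=\gen{H,q^u}$ and $H^v=H$ if $k=2$ and $n\ge3$;
\item $B=\gen{H,q^u,q^v}$ if $k=n=2$;
\item $B=\gen{H,g_2^v}$ and $H^u=H$ if $n=1$.
\end{itemize}
By~\eqref{eq_abs}, if a subgroup $H_0$ is normalized by $D$ and $g$ commutes with $\delta^y$, where $\delta\in\{u,v\}$ and $y\in H_0D$, then $\gen{g,H_0}$ is normalized by $\delta$.

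Let $n\ge2$. By~\eqref{eq_basic} with $j=k$ and $j=N$, the group $H_0=\gen{L,\ g_i: i\in I\setminus\{k+1\}}$ is normalized by $D$, and $H=\gen{H_0,q}$. If $k\ge3$, then~\eqref{eq_q} with $i=k-1$ gives $[u,q^y]=1$ with $y\in\gen{a,g_2}$, so $H^u=H$. In this case~\eqref{eq_up} also shows that $\phi(q)^{\phi(y)}$ commutes with $q$. If moreover $n=2$, then $\phi(q)=v^{a^{\alpha+1}}$ and $\phi(y)\in\gen{a,g_2,g_3}\le H_0D$, so $H^v=H$. If $n\ge3$, then $H^v=H$ by~\eqref{eq_q} with $i=N-1$. This proves the first two claims.

If $k=n=2$, the relator $R(a,q^u)$ says that $u$ commutes with $v^W$, where $W=\phi(u)^{a^{\alpha+1}}$. This $W$ is a conjugate of $q$ by an element of $\gen{a,u}\le LD$. Now~\eqref{eq_sq} gives $q^{uv}\in\gen{L,q,q^u,q^v}$.

Let $n=1$. By~\eqref{eq_basic}, $\gen{L,g_i}$ is normalized by $u$ for every $i\in I$. So $H^u=H$, and $H_0=\gen{L,g_2,g_2^v}$ is normalized by $D$. By~\eqref{eq_q}, each $g_i$ with $3\le i<k$ commutes with a conjugate of $v$ by an element of $\gen{a,g_2}$. The last claim follows.

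\emph{Step 2: $a\perp B$.} We have $a\perp A$ and $a\perp a^u$, hence also $a\perp a^v$. By Step~1 and Table~\ref{tab} it remains to prove $a\perp a^{uv}$ when this relator is not listed, that is, when $k\ge4$, or $k=3$ and $n\ge3$.

If $n\ge3$, then $g_{k-1}$ commutes with $g_{N-1}^y$ for some $y\in\gen a$, by~\eqref{eq_basic}. If $n\le2$, then $g_{k-1}$ commutes with $q^y$ for some $y\in\gen{a,g_2}$, by~\eqref{eq_q}. Put $h=\phi(y)^{a^{\alpha+1}}$. Since $A\perp A$, the element $h$ commutes with $u$. Apply $\phi$ to the commutation just found and conjugate by $a^\alpha$. For $n\ge2$ the result is
\begin{equation}\label{eq_ha}
[u,v^{ha}]=1.
\end{equation}
For $n=1$ the result is $[u,v^{h'ha}]=1$, where $h'=(f_1^{\,x_{k-2}+\alpha+1})^{a^\alpha}$. Since $A\perp A$, the element $h'$ commutes with $h$, and $h'^{\,a}$ commutes with $u$. As $h'ha=ha\,h'^{\,a}$, we get~\eqref{eq_ha} again.

By~\eqref{eq_sq} with $W=ha$ and by $h^u=h$, we have $a^{uv}\in\gen{h,h^v,a,a^u,a^v}$. Here $h\in\gen{a,g_2}\le A$ if $n\ge3$, and $h\in\gen{a,g_2,g_3}\le A$ if $n\le2$. By~\eqref{eq_abs}, together with~\eqref{eq_basic} or~\eqref{eq_q}, we have $h^v\in\gen{A,a^v}$ if $n\ge2$, and $h^v\in\gen{A,a^v,g_2^v}$ if $n=1$. So $a\perp h^v$, and $a\perp a^{uv}$.

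\emph{Step 3.} Step~2 gives $L\perp B$, and hence $H\perp H$. If $B=H$ we are done. If $H^\delta=H$ with $\delta\in\{u,v\}$, then $H\perp H^{\tau(\delta)}$ and $B=\gen{H,H^{\tau(\delta)}}$. So $H\perp B$, and $B\perp B$. Finally, if $k=n=2$, then $q\perp q^u$ gives $q\perp q^v$, so $q\perp B$ and $B\perp B$.
\end{proof}

In the remaining cases $\ell=4$. Put $c=f_{N-1}$ if $k=1$ and $c=u$ if $(k,n)=(2,1)$. Let $c'$ be the other conjugate of $c$ in $D$. Then $K=\gen{c,c'}$ is a normal four-subgroup of $D$, and $\zeta=cc'=(uv)^2$ is central. Let $\iota(\delta)=\tau(\delta)^{-1}$.

\begin{lemma}\label{lem_three}
The hypotheses hold if $N=3$.
\end{lemma}

\begin{proof}
We first show that $(uv)^4=1$ and that $[c,c'^{\,W}]=1$ for some $W\in g^D$.

If $(k,n)=(1,2)$, then $x_2=0$, $u=a$, $g=q$ and $c=v=\phi(q)$. The two relations are $R(q,q)=[v,v^a]$ and $R(q,q^u)=[v,(v^a)^{q^a}]$.

Let $(k,n)=(2,1)$, so that $g=a$. The relator $R(a,a)$ gives $[u,u^a]=(ua)^4=1$, and so $(\phi(u)f_1)^4=1$. If $x_1=0$, then $f_1=u$ and $\phi(u)=v$. Thus $(uv)^4=1$, and $R(a,a^u)=[u,u^{va}]$. If $x_1=1$, then $f_1=u^a$, $\phi(u)=q^u$ and $v=q^a$. Conjugation by $ua$ turns $(\phi(u)f_1)^4$ into $(vu)^4$. Conjugation by $au$ turns $R(a,a^u)=[f_1,f_1^{qua}]$ into $[u,f_1^q]=[u,u^{va}]$. So we may take $W=a$.

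Let $\Sigma=\{\delta\in D:g\perp g^\delta\}$. This set is invariant under $\iota$. By~\eqref{eq_sq} and its conjugates, if $\Sigma$ contains three elements of a coset of $K$, then it contains the fourth. It contains $1,u,uv,uvu$, hence $v$ and $vuv$. These six elements are three from each coset, so $\Sigma=D$ and $B\perp B$.
\end{proof}

\begin{lemma}\label{lem_kone}
The hypotheses hold if $k=1$ and $n\ge3$.
\end{lemma}

\begin{proof}
Here $u=a$, $\phi(a)=q=g_2$ and $\phi(v)=q^a$. Put $g=g_{N-1}$, so that $c=\phi(g)\in\{v,v^a\}$ and $c'=c^a$. Relation~\eqref{eq_basic} is available except for $i=j=3$. With $i=j=N$ it gives $(av)^4=1$. Applying $\phi$ gives $(aq)^8=1$, so $\gen{a,q}$ and $Q=\gen{q,q^a}$ are finite $2$-groups. Recall that a generating set of a finite $2$-group remains one when its members are replaced by conjugates. In particular $Q=\gen{\hat q,\hat q^a}$.

\emph{Step 1.} Applying $\phi$ to~\eqref{eq_basic} with $(i,j)=(N-1,N)$ shows that $c$ commutes with $\hat q$. So the set of $\delta\in D$ with $\hat q\perp\hat q^\delta$ is a union of double cosets $\gen c\delta\gen{\tau(c)}$. There are two double cosets, those of $1$ and $\zeta$. By Table~\ref{tab}, $H\perp H$ for
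\[
H=\gen{\hat q^\delta:\delta\in D}=\gen{q^\delta:\delta\in D}.
\]

\emph{Step 2.} We claim that
\begin{equation}\label{eq_P}
g_i^g\in\gen{g_i,a,v,a^g,v^g},\qquad 2\le i\le N-2.
\end{equation}
For $i\ge3$ this follows from~\eqref{eq_basic} and~\eqref{eq_abs}. Let $i=2$ and $N\ge5$. Applying $\phi$ to~\eqref{eq_basic} for the pair $(N-2,N)$ shows that $g$ commutes with a conjugate $q'$ of $q$ in $\gen{a,q}$. Then $\gen{a,q'}=\gen{a,q}$, so $q^g\in\gen{a^g,q'}$, as required.

There remains $N=4$. Put $P=\gen{q,a,v,a^g,v^g}$ and $f=\phi(q)$, so that $g\in\{f,f^a\}$. Since $H\perp H$, we have $[f,f^a]=(ag)^4=1$. The group $P$ contains $\phi(D)=Q$ and $\eta=a^ga=ff^a$, and $\eta$ acts on $\phi(H)$ as $\phi(q)$ does. So $T=\{x\in H:\phi(x)\in P\}$ is normal in $HD$. The element $q^g$ equals $\phi(a^q)$ or $\phi(v^q)^a$. Hence it suffices to show that $q$ commutes with $D$ modulo $T$.

Recall that $\hat q=q^{aq^e}$ with $e=x_2+x_3+1$. If $e$ is odd, then $x_2=x_3=0$, because $x_2x_31$ is not a proper power. In that case $v=c$, and $(qc)^4=\phi((ag)^4)=1$, so $q$ commutes with $q^v$. For either parity of $e$, therefore, $P$ contains
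\[
\xi=\eta^{\phi(v)\eta^e}=\phi(q^v)\,\phi(\hat q)^a .
\]
Since $\hat q^c=\hat q$, we have $\xi^{-1}\xi^{\phi(\tau(c))}=\phi([q^v,\tau(c)])$. So modulo $T$ the element $q$ commutes with $\tau(c)^v=\tau(c')$. As $D=\gen{c',\tau(c')}$, it remains to show that $q$ commutes with $c'$ modulo $T$. If $e$ is even, this holds because $q=\hat q^a$.

Let $e$ be odd and work modulo $T$. Then $\tau(c')=a\zeta$, so $q^a=q^\zeta$. Conjugating $[q,q^c]=1$ by $a$ gives $[q^\zeta,q^c]=1$, since $q^{ca}=q^{ac'}=q^{\zeta c'}=q^c$. Conjugating both relations by $\zeta$, we see that $Q=\gen{q,q^\zeta}$ commutes with $Q^c$. Thus $\hat q=\hat q^c$ is central in $Q$. Hence $\hat q=q^a$, and $q$ commutes with $c'$. This proves~\eqref{eq_P}.

\emph{Step 3.} Applying $\phi$ to~\eqref{eq_P} gives $f_i^c\in\gen{f_i,H}$, and the relator $R(g_i,g)$ gives $f_i^{c'}=f_i$. So $H_j=\gen{g_j,H}$ is normalized by $K$ for $3\le j\le N-1$. From $q\perp g_j$ we get $q\perp H_j$, and hence $q^\delta\perp H_j$ for $\delta\in\tau(K)$. Since $a\in\tau(K)$, these elements $q^\delta$ generate a group containing $\hat q^\delta$ for all $\delta\in\tau(K)$. That group is $H$, because $D=\gen c\tau(K)$. So $H\perp H_j$, and the basic relators give $H_i\perp H_j$. Conjugating by $K$ and using $D=K\tau(K)$, we get $H_i\perp H_j^\delta$ for all $\delta\in D$. Hence $B\perp B$.
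\end{proof}

Lemmas~\ref{lem_per}--\ref{lem_kone} and Proposition~\ref{prop_crit} prove Theorem~\ref{thm_pres}.

\section{Schur multipliers and minimality}

We now show that nothing more can be saved.

\begin{theorem}\label{thm_min}
\textup{(a)} The map $\phi_*$ is injective on $H_2(G,\Z)$, and
\[
H_2(G,\Z)=\bigoplus_{m\ge0}\phi_*^m(\Lambda),
\]
where $\Lambda$ is generated by the classes of the relators in $\RR$. In the preperiodic case $\Lambda\cong(\Z/2)^\rho$. In the periodic case $\Lambda$ is the direct sum of $\lfloor\frac{d-1}2\rfloor$ copies of $\Z^{(n-1)^2}\oplus\Z/d$ and, if $d$ is even, of one copy of
\[
\Z^{\binom{n-1}2}\oplus(\Z/2)^{n-2}\oplus\Z/2d .
\]
If $n=2$, the summands $\Z/d$ and $\Z/2d$ are to be replaced by $\Z$.

\textup{(b)} No relator in~\eqref{eq_pres} is a consequence of the others.

\textup{(c)} If $G$ is defined on $g_1,\dots,g_N$ by finitely many relators together with all $\phi^m(r)$, $r\in\RR'$, $m\ge0$, then $|\RR'|\ge\rho$.
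\end{theorem}

Let $M=B/[B,B]$, written additively. Define $\Lambda$ to be the sum of $d-1$ copies of $M\otimes M$, whose elements we write as $x\otimes_jy$, $0<j<d$, modulo the relations
\begin{align*}
x\otimes_jy&=x^t\otimes_jy^t=-\,y^t\otimes_{d-j}x&&\text{(periodic case)},\\
x\otimes y&=x^\delta\otimes y^{\tau(\delta)}=-\,y\otimes x&&\text{(preperiodic case, $\delta\in D$)}.
\end{align*}

\begin{lemma}\label{lem_split}
The map $\phi_*$ is injective on $H_2(G,\Z)$, and $H_2(G,\Z)=\phi_*H_2(G,\Z)\oplus\Lambda$. Here $x\otimes_jy$ is the class of the commuting pair $\phi(x),\phi(y)^{a^j}$.
\end{lemma}

\begin{proof}
The homology of a semidirect product is naturally the homology of the acting group with coefficients in the bar complex of the normal subgroup (see~\cite[Chapter~VII]{Bro}). Write the normalized bar complex of $B_j$ as $\Z\oplus C_j$, where $C_j$ is its part of positive degree. The shuffle map
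\[
\bigotimes_j(\Z\oplus C_j)=\Z\oplus\Bigl(\bigoplus_jC_j\Bigr)\oplus Y\longrightarrow C_*(B_0\times\dots\times B_{d-1})
\]
is an $E$-equivariant quasi-isomorphism. Here $Y$ collects the terms with at least two factors $C_j$. The two decompositions in Proposition~\ref{prop_crit} give
\[
H_2(G)=H_2(D)\oplus H_2(D;C_0)=H_2(E)\oplus H_2\Bigl(E;\bigoplus_jC_j\Bigr)\oplus H_2(E;Y),
\]
where $B$ is identified with $B_0$ by $\phi$. By Shapiro's lemma, $\phi_*$ maps the second summand of the first decomposition isomorphically onto the second summand of the other.

It also maps $H_2(D)$ isomorphically onto $H_2(E)$. In the periodic case both groups vanish. In the preperiodic case $D$ and $E$ are dihedral of orders $2\ell$ and $4\ell$, and both multipliers have order $2$. The dihedral group of order $8\ell$ is a Schur cover of $E$, and the preimage of $\phi(D)$ in it is dihedral of order $4\ell$, a Schur cover of $\phi(D)$. So the map is nonzero.

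Finally, $Y$ has no homology below degree $2$, and $H_2(Y)=\bigoplus_{i<j}H_1(B_i)\otimes H_1(B_j)$. Hence $H_2(E;Y)$ is the group of $E$-coinvariants of this sum, which is $\Lambda$. The class of a commuting pair is the shuffle product of the two $1$-cycles.
\end{proof}

\begin{lemma}\label{lem_Lper}
In the periodic case $\Lambda$ is as stated in Theorem~\ref{thm_min}.
\end{lemma}

\begin{proof}
Let $m_i\in M$ be the class of $g_i$, and put $\mu=m_1^t-m_1$. By the proof of Lemma~\ref{lem_per} these elements generate $M$, and $t$ fixes $\mu$ and all $m_i$ with $i\ge2$. If $n\ge3$, then $g_{n-1}$ commutes with a conjugate of $t$ by a power of $a$. Applying $\phi$, we see that an element of $tB$ commutes with a $B$-conjugate of $a^d$. So $d\mu=0$.

There are no other relations in $M$. Indeed, the relators are commutators, so the $m_i$ are independent in the abelianization of $G$, where $\mu$ vanishes. Next map $\Gamma$ onto the free nilpotent group of class $2$ on $a,t$, killing the other generators. If $n\ge3$, factor out $[a,t]^d$ as well. Only relators of type $\{1,n\}$ could survive. For $n=2$ there are none. For $n\ge3$ they die, because the index $1$ enters a type only through $\phi(t)=a^d$. The image of $B$ is abelian, and shows that $\mu$ has order $d$ if $n\ge3$ and infinite order if $n=2$.

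Invariance under $t$ amounts to
\[
\mu\otimes\mu=0,\qquad\mu\otimes m_i=m_i\otimes\mu=0\quad(i\ge2),\qquad\mu\otimes m_1=-m_1\otimes\mu .
\]
What remains of $M\otimes M$ is the free abelian group on the $m_\alpha\otimes m_\beta$, plus a cyclic group generated by $m_1\otimes\mu$, of the same order as $\mu$. The symmetry relation identifies the copies $j$ and $d-j$. For $j=d/2$ it imposes $2\,m_1\otimes m_1=m_1\otimes\mu$, and $m_\alpha\otimes m_\beta=-m_\beta\otimes m_\alpha$ for $(\alpha,\beta)\ne(1,1)$.
\end{proof}

\begin{lemma}\label{lem_Lpre}
In the preperiodic case $\Lambda$ is an $\F_2$-space of dimension at least $\rho$.
\end{lemma}

\begin{proof}
The first claim holds because $B$ is generated by involutions. For $i\in I$ define a right module $M_i=\F_2D/J_i$ with generator $m_i$. Here $J_i$ is the augmentation ideal, with the following exceptions, in which $\nu=(1+u)(1+v)$ and parentheses denote right ideals.
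\begin{itemize}
\item Let $\ell=2$. Then $J_1=0$ if $R(a,a^{uv})\in\RR$, and $J_1=(\nu)$ otherwise. Moreover $J_2=(1+u)$ if $n=1$; $J_3=(1+v)$ if $k=2$ and $n\ge3$; and $J_3=(\nu)$ if $k=n=2$.
\item If $N=3$, the only $J_i$ is generated by $(1+c)(1+c')$.
\item If $k=1$ and $n\ge3$, then $J_2=(1+c')$.
\end{itemize}
Put $\bar M=\bigoplus_iM_i$. We claim that $g_i\mapsto m_i$ $(i\in I)$, $u\mapsto u$, $v\mapsto v$ defines a homomorphism $G\to\bar M\rtimes D$.

We check the relators by type. Those whose type is contained in $I$ die. For commuting involutions $\delta,\delta'\in D$ and $x,y\in\bar M$, formula~\eqref{eq_sq} gives
\begin{equation}\label{eq_comm}
[\delta^x,\delta'^{\,y}]=(x+y)(1+\delta)(1+\delta').
\end{equation}
Let $\chi\colon\Gamma\to\Z/2$ be the parity of the number of letters $a$. Note that $\chi\phi=0$. The \emph{parent} of the type of $\phi^m(R(x,y))$ is the pair of indices one step earlier. It is contained in $I$ if $m=0$, and is itself a type if $m\ge1$. If a type contains $k+1$, its parent contains $k$ or $N$, so the parent is a type and does not contain $1$.

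\emph{Case $\ell=2$.} Types $\{k,k\}$ and $\{N,N\}$ die by~\eqref{eq_comm}. For $i\in I$, type $\{i,k\}$ dies if $u$ acts trivially on $M_i$, and type $\{i,N\}$ dies if $v$ does. The other such pairs are not types. Indeed, no type contains $1$. The pair $\{2,k+1\}$ is never a type, by the remark on parents, and this covers both $n=1$ and $k=2$. For $k=n=2$, the pair $\{3,4\}$ would have the type $\{3,2\}$ or $\{3,4\}$ as its parent, so it is excluded by induction on $m$.

By~\eqref{eq_comm}, a relator $[u^x,v^y]$ of type $\{k,N\}$ dies if $J_1\ne0$. If $J_1=0$, it dies provided that $\chi(x)=\chi(y)$. Put $\alpha=x_{k-1}$. If $J_1=0$ and $n\ge2$, the parent $\{k-1,N-1\}$ either contains $1$ or equals $\{2,k+1\}$, so $m=0$. Then the parities agree, because $f_{k-1}=u^{a^\alpha}$ and $f_{N-1}^a=v^{a^\alpha}$. If $(k,n)=(3,1)$, then $m\ge1$ and the parent is $\{2,3\}$. The parities agree because $f_2=u^{a^\alpha}$, $\phi(u)=v^{w^{-1}\phi(w)^a}$ and $\chi(w)=\alpha$.

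\emph{Case $\ell=4$.} The central element $(1+c)(1+c')$ annihilates $\bar M$. So commutators of two conjugates of $c$ die. This settles $(k,n)=(1,2)$. For $(k,n)=(2,1)$, a relator of type $\{3,3\}$ has $m\ge1$, so it is conjugate to $[v,v^x]$ with $\chi(x)=0$. By~\eqref{eq_comm} its image is $0$ or $y(1+v)(1+v^u)$, with $y$ of augmentation $0$. This is a multiple of the sum of all elements of $D$, which lies in $J_1$. For $k=1$ and $n\ge3$ only the type $\{2,N\}$ remains. Its parent is the type $\{N,N-1\}$, so the relator is a commutator of $q^{a\phi(x)}$ and $c^{\phi(y)}$. The elements $\phi(x),\phi(y)$ map into $\bar MK$, the group $K$ is abelian, and $c$ fixes $m_2^a$. So the relator dies, and the claim is proved.

Thus $M$ maps onto $\bar M$, and $\Lambda$ maps onto the analogous quotient $\bigoplus_{i\le j}\Lambda_{ij}$ of $\bar M\otimes\bar M$. Identify $m_i\otimes m_j^\delta$ with $\delta$. Then $\Lambda_{ij}=\F_2D/(\iota(J_i)+J_j)$ for $i<j$, and for $i=j$ there are the further relations $\delta=\iota(\delta)$. Each of these $\binom{N-1}2$ spaces is nonzero, and the following ones are larger.

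If $\ell=2$, then $\dim\Lambda_{11}$ is $3$ if $J_1=0$ and $2$ otherwise. Also $\Lambda_{1j}\cong M_j$ for $j>1$, and $\dim\Lambda_{33}=2$ if $k=n=2$. If $N=3$, then $\iota$ has six orbits on $D$, and the two cosets of $K$ give two relations, leaving dimension $4$. If $k=1$ and $n\ge3$, then $\Lambda_{22}$ has as a basis the two double cosets $\gen{c'}\delta\gen{\tau(c')}$, each of which is $\iota$-invariant. In every case the total excess is the number $\varepsilon$ in Table~\ref{tab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_min}]
Let $U$ be the kernel of $F\to G$. By Theorem~\ref{thm_pres}, $U/[F,U]$ is generated by the relators. The words in $\mathcal Q$ are independent in the abelianization of $F$, and the other relators are commutators. So Hopf's formula gives
\[
U/[F,U]=\Z^{\mathcal Q}\oplus H_2(G,\Z),
\]
and $H_2(G,\Z)$ is generated by the classes of the $\phi^m(R_j(x,y))$. Up to sign these are the elements $\phi_*^m(x\otimes_jy)$. By Lemma~\ref{lem_split} the sum of the subgroups $\phi_*^m(\Lambda)$ is direct. Hence it is all of $H_2(G,\Z)$, and $\RR$ generates $\Lambda$. Since $|\RR|=\rho$, Lemmas~\ref{lem_Lper} and~\ref{lem_Lpre} give~(a).

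Let $p$ be the least prime dividing $d$. By~(a), $\RR$ is a basis of $\Lambda/p\Lambda$. So the relators in~\eqref{eq_pres} form a basis of
\[
V=U/[F,U]U^p .
\]
Any set of defining relators spans $V$, which proves~(b). The $\F_p[\phi]$-module $V$ has rank $\rho$. In the situation of~(c), the submodule generated by $\RR'$ has finite codimension over $\F_p$, so it also has rank $\rho$. Hence $|\RR'|\ge\rho$.
\end{proof}

\begin{cor}\label{cor_hnn}
The ascending HNN-extension $\tilde G=\gen{G,s\mid g^s=\phi(g),\ g\in G}$ is amenable. It has a presentation with $2$ generators and $\rho+1$ relators in the periodic case, and with $2$ generators and $\rho+2$ relators in the preperiodic case. No finite presentation of $\tilde G$ has fewer relators or larger deficiency.
\end{cor}

\begin{proof}
The recursions~\eqref{eq_per} and~\eqref{eq_pre} define bounded automata, and groups generated by bounded automata are amenable~\cite{BKN}. The group $\tilde G$ is an extension of an increasing union of copies of $G$ by $\Z$, so it is amenable too.

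Put $\rho'=\rho$ in the periodic case and $\rho'=\rho+1$ in the preperiodic case. The group $\tilde G$ is defined by $\RR$, the relations $g_i^s=\phi(g_i)$ and, in the preperiodic case, $a^2=1$. The relations with $i<N$ eliminate $g_2,\dots,g_N$ in turn. For $i=k$ one first replaces $\phi(w)$ by $w^s$, which is possible as $w\in\gen{g_1,\dots,g_{k-1}}$. This leaves the generators $a,s$ and $\rho'+1$ relators.

Let $b_i=\dim H_i(\tilde G,\F_p)$. A presentation with $\alpha$ generators and $\beta$ relators satisfies $\beta-\alpha\ge b_2-b_1$. Since $U\le[F,F]F^p$, we have $H_2(G,\F_p)=V$. The Mayer--Vietoris sequence of the HNN-extension, in which $H_1(G,\F_p)$ is finite-dimensional, gives
\[
b_2-b_1=\dim\coker(1-\phi_*\colon V\to V)-1 .
\]
On the basis of $V$ the map $\phi_*$ acts by $\phi^m(r)\mapsto\phi^{m+1}(r)$ and $g_i^2\mapsto g_{i^+}^2$. So the cokernel has dimension $\rho'$, and $\beta-\alpha\ge\rho'-1$. As $\tilde G$ is not cyclic, $\alpha\ge2$ and $\beta\ge\rho'+1$.
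\end{proof}

\begin{cor}
The group $\G=\IMG(z^2+\ii)$ has the presentation~\eqref{eq_G}, and its relators are independent. The multiplier $H_2(\G,\Z)$ is a free $\F_2[\phi]$-module of rank $4$. With $b=a^s$ and $c=b^s$,
\[
\tilde\G\cong\gen{a,s\mid a^2,\ c^s=aba,\ (ac)^4,\ [c,ab]^2,\ [c,bab]^2,\ [c,ababab]^2},
\]
and every presentation of $\tilde\G$ has at least six relators.
\end{cor}

\begin{proof}
Here $u=a$, $v=c$ and $g=b$. In $\Gamma$ our substitution is $a\mapsto b\mapsto c\mapsto aba$, and $\RR$ consists of the words $[c,c^y]$ with $y=a,\ ba,\ bab,\ bababa$. In $\Gamma$ we have $[c,c^y]=[c,y]^2$, and replacing $y$ by $y^{-1}$ replaces this element by a conjugate of its inverse. So the iterated relators in~\eqref{eq_G} agree in $\Gamma$ with those in~\eqref{eq_pres}, up to conjugation and inversion. Their classes in $V$ therefore agree modulo the span of $a^2,b^2,c^2$, and the relators in~\eqref{eq_G} again form a basis of $V$. The remaining statements are Theorem~\ref{thm_min}(a) and Corollary~\ref{cor_hnn} with $\rho=4$.
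\end{proof}

\end{document}
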